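# A short proof that merge-models preserve merge-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière, Lin, Nešetřil, Ossona de Mendez and Siebertz showed that a binary structure of radius-$r$ merge-width $k$ has a compact merge-model of biclique number at most $k$ and radius-$r$ merge-width at most $2k$. We give a direct, self-contained proof. It improves the two bounds to $1$ and $\min\{2k,k+2\}$.

## 1. Introduction

Merge-width was introduced by Dreier and Toruńczyk [2]. A merge-model represents a structure by a rooted tree with additional labelled edges. The main theorem of [1] says that such a representation can be chosen sparse and of about the same merge-width as the structure.

**Theorem A** ([1, Theorem 6.5]). *For every binary relational structure $\mathbf G$ and every integer $r\ge1$, there is a compact merge-model $\mathbf M$ of $\mathbf G$ with*
$$\mathrm{b}\omega(\mathbf M)\le \mathrm{mw}_r(\mathbf G)\qquad\text{and}\qquad \mathrm{mw}_r(\mathbf M)\le 2\,\mathrm{mw}_r(\mathbf G).$$

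An analogue for twin-width appears in [3]. For graphs, merge-models are close to the signed tree models of [4]. These are built from witnesses of small merge-width in [5, Lemma 24], which bounds the size of the model but not its merge-width.

We know of no better bounds than those of Theorem A, and of no proof other than the original one. That proof takes the fourteen lemmas of Sections 5 and 6 of [1]. It introduces merge-walks and two auxiliary width parameters, and translates between sequences and ranked models in both directions. It then controls the width under cleaning and compactification, and finally builds a merge-model of the merge-model.

We avoid these steps by using a different model. Each time the default relation between two parts changes, we create a fresh node for each of the two parts and join these nodes. The labelled edges then form a matching, apart from loops, so sparsity and compactness are immediate. We write down a merge sequence of this model explicitly, and one lemma on shortest paths bounds its width. The result is stronger than Theorem A.

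**Theorem B.** *Let $\Sigma$ be a merge sequence of a binary structure $\mathbf G$ with at least two elements. There are a compact merge-model $\mathbf M$ of $\mathbf G$ with $\mathrm b\omega(\mathbf M)\le1$ and a merge sequence $\Sigma'$ of $\mathbf M$ such that, for every $r\ge1$,*
$$\mathrm{width}_r(\Sigma')\le\min\{2k,\;k+2\},\qquad\text{where }k=\mathrm{width}_r(\Sigma).$$

Since $k\ge1$, Theorem A follows by taking $\Sigma$ optimal for the radius $r$. For a one-element structure, use the one-node model.

**Credit.** Defaults, and the fact that changing a default forces all the pairs concerned to be resolved, come from [2, Section 1]. Creating fresh nodes for each operation is how [1, Theorem 3.1] treats clique-width. Keeping a node apart from its descendants until it is processed also underlies [1, Lemma 6.4]. What is new is the matching model for merge-width, the lemma in Section 4, and the improved bounds. No cited result is used in the proof.

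## 2. Definitions

We follow [1]. Let $\mathbf G$ be a finite structure with domain $V$ over a finite nonempty signature $\sigma$ of binary relations. Unary predicates are regarded as loops. The *type* of a pair is $\mathrm{tp}(u,v)=\{Z\in\sigma: Z(u,v)\}$. For sets $P,Q$, write $PQ=\{(u,v)\in P\times Q:u\ne v\}$.

**Merge-width.** A *merge sequence* $\Sigma=((\mathcal P_1,R_1),\dots,(\mathcal P_m,R_m))$ of $\mathbf G$ satisfies three conditions.

- The $\mathcal P_i$ are partitions of $V$, each refining (or equal to) the next. The partition $\mathcal P_1$ consists of singletons, and $\mathcal P_m=\{V\}$.
- The sets of *resolved* pairs satisfy $R_1\subseteq\dots\subseteq R_m=VV$.
- For all $P,Q\in\mathcal P_i$, possibly equal, all pairs in $PQ\setminus R_i$ have the same type.

Let $\Gamma_i$ be the undirected graph underlying $(V,R_i)$. Then $\mathrm{width}_r(\Sigma)$ is the largest number of parts of $\mathcal P_i$ met by a ball of radius $r$ in $\Gamma_{i+1}$, over all $i<m$. Its minimum over all merge sequences is $\mathrm{mw}_r(\mathbf G)$.

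**Merge-models.** Consider a structure $\mathbf M$ with binary relations $\preceq$ and $S_{Z,\alpha}$, for $Z\in\sigma$ and $\alpha\in\{0,1\}$. Let $S$ be the union of the $S_{Z,\alpha}$. Then $\mathbf M$ is a *merge-model* if the following hold.

- **(M1)** $\preceq$ is the ancestor order of a rooted tree, with the root as its minimum.
- **(M2)** If $S(x,y)$, then $x$ and $y$ are equal or incomparable.
- **(M3)** If $x\preceq x'$, $y\preceq y'$, $S(x,y')$ and $S(x',y)$, then $x=x'$ and $y=y'$.
- **(M4)** $S_{Z,0}$ and $S_{Z,1}$ are disjoint for every $Z$.
- **(M5)** For every $Z$ and all distinct leaves $u,v$, some $(x,y)\in S_{Z,0}\cup S_{Z,1}$ has $x\preceq u$ and $y\preceq v$.

The *hat* of a pair $(u,v)$ of distinct leaves is the deepest pair $(x,y)\in S$ with $x\preceq u$ and $y\preceq v$. We call $\mathbf M$ a merge-model *of $\mathbf G$* if its leaves are the elements of $V$ and, for $u\neq v$, the relation $Z(u,v)$ holds exactly when the hat of $(u,v)$ lies in $S_{Z,1}$. As in [1], this concerns only distinct elements. Our model will also record the loops of $\mathbf G$ at its leaves.

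The *biclique number* $\mathrm b\omega(\mathbf M)$ is the largest $s$ such that the undirected graph underlying $S$ contains $K_{s,s}$. The merge-width of $\mathbf M$ refers to all its relations, including $\preceq$.

A *clean ranking* assigns an interval to every node so that:

- the left endpoints are exactly $1,\dots,h$ for some $h$, and the intervals of the leaves start at $1$;
- the root has the interval $[h,h]$, and the interval of any other node ends one unit before that of its parent starts;
- the intervals of $x$ and $y$ intersect whenever $S(x,y)$.

The model is *compact* if it has a clean ranking and every node $y$ other than the root and the leaves satisfies $S(x,y)$ for some $x$. Equivalently, it has a ranking for which the compactification of [1] deletes no node and changes no interval.

## 3. The model

Fix $\mathbf G$ and $\Sigma$ as in Theorem B. Note that $m\ge2$.

**Changes of default.** For $P,Q\in\mathcal P_i$, choose a *default* $d_i(P,Q)\subseteq\sigma$ that is the type of every pair in $PQ\setminus R_i$. For $i=1$, always choose $d_1(\{u\},\{v\})=\mathrm{tp}(u,v)$. Write $d_i(u,v)=d_i(P,Q)$ when $u\in P$ and $v\in Q$.

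An *event of level* $i<m$ is an unordered pair $\{P,Q\}$ of parts of $\mathcal P_i$, possibly equal, such that $d_i(u,v)\ne d_{i+1}(u,v)$ for some $(u,v)\in PQ\cup QP$. Such an event satisfies
$$PQ\subseteq R_{i+1}\quad\text{or}\quad QP\subseteq R_{i+1}.\tag{1}$$
Indeed, suppose that the defaults differ on a pair in $PQ$. Both are constant on $PQ$, and $R_i\subseteq R_{i+1}$. So a pair in $PQ\setminus R_{i+1}$ would have two different types.

Add one last event $\{V,V\}$, of level $m$. Number the events of all levels $1,\dots,N$ in nondecreasing order of level. Let $i(t)$ be the level of event $t$, and put $i(0)=1$.

**Nodes and relations.** For each $v\in V$, create a node $(\{v\},0)$, which we identify with $v$. If event $t$ is $\{P,Q\}$, create the nodes $(P,t)$ and $(Q,t)$ and call them *mates*. When $P=Q$, this is a single node that is its own mate. Each node $(\{v\},0)$ is also its own mate.

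For a node $x=(P,t)$, let $L(x)=P$ be its *set*, $\tau(x)=t$ its *time*, and $\bar x$ its mate. Define
$$x\preceq y\iff L(x)\supseteq L(y)\ \text{ and }\ \tau(x)\ge\tau(y).$$
For each node $x$ and each $Z\in\sigma$, put $(x,\bar x)$ in $S_{Z,1}$ if $Z\in d_{i(\tau(x))}(L(x),L(\bar x))$, and in $S_{Z,0}$ otherwise. This defines $\mathbf M$.

**$\mathbf M$ is a merge-model.** Since the partitions get coarser with time, two nodes are comparable exactly when their sets intersect. The ancestors of a node therefore form a chain. The root is $(V,N)$ and the leaves are the nodes of time $0$, so (M1) holds.

Mates have equal times, and distinct nodes of equal time are incomparable. This gives (M2). It also gives (M3), whose hypotheses imply
$$\tau(x)\ge\tau(x')=\tau(y)\ge\tau(y')=\tau(x).$$
Condition (M4) holds by definition, and (M5) holds because the root is its own mate.

**$\mathbf M$ represents $\mathbf G$.** The hat of $(u,v)$ comes from the earliest event $\{P,Q\}$ with $(u,v)\in PQ\cup QP$. If this event has level $i$, then the default of $(u,v)$ did not change at any smaller level. So the hat records $d_i(u,v)=d_1(u,v)=\mathrm{tp}(u,v)$.

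**$\mathbf M$ is sparse and compact.** Every node $y$ satisfies $S(\bar y,y)$ and is $S$-related only to $\bar y$. In particular, $\mathrm b\omega(\mathbf M)\le1$. Give the root the interval $[N+1,N+1]$, and give a node $x$ with parent $p$ the interval $[\tau(x)+1,\tau(p)]$. Mates have the same left endpoint, so this is a clean ranking. Thus $\mathbf M$ is compact.

## 4. Balls in the model

Fix $t$ with $0\le t<N$, and put $\mathcal P=\mathcal P_{i(t)}$ and $\Gamma=\Gamma_{i(t)+1}$. Distances between elements of $V$ are measured in $\Gamma$.

Let $H_t$ be the graph on the nodes of time at most $t$ in which two distinct nodes are adjacent if they are comparable (an *order edge*) or mates (a *mate edge*). By (1), and trivially for leaves, every node $x$ of $H_t$ satisfies
$$\mathrm{dist}(u,v)\le1\qquad\text{for all }u\in L(x),\ v\in L(\bar x).\tag{2}$$
Hence any two vertices of $L(x)$ are at distance at most $2$. Let $P(x)$ be the part of $\mathcal P$ containing $L(x)$.

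**Lemma.** *For every node $x$ of $H_t$ and every $r\ge1$, there is a vertex $c\in V$ such that $\mathrm{dist}(c,P(y))\le r$ for all nodes $y$ at distance at most $r$ from $x$ in $H_t$.*

*Proof.* The nodes of $H_t$ form a forest under $\preceq$, and each order edge stays within one tree of this forest. The root of such a tree is adjacent to all its other nodes, and its set contains their sets. Consequently, for two nodes $a,a'$ of the same tree:

- $a$ and $a'$ are at distance at most $2$ in $H_t$;
- $P(a)=P(a')$;
- any two vertices of $L(a)\cup L(a')$ are at distance at most $2$.

A *hop* is a path consisting of at most two order edges followed by one mate edge. In a hop from $a$ to $b$, the nodes $a$ and $\bar b$ lie in the same tree. If the hop has length at most $2$, then $L(a)$ even meets $L(\bar b)$. So (2) gives:

**(i)** Every vertex of $L(a)$ is within distance $3$ of every vertex of $L(b)$.

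**(ii)** If the hop has length at most $2$, some vertex of $L(a)$ is within distance $1$ of every vertex of $L(b)$.

Choose $c\in L(\bar x)$ if $r\equiv2\pmod 3$, and $c\in L(x)$ otherwise. For a node $a$, put
$$f(a)=\max_{v\in L(a)}\mathrm{dist}(c,v).$$

Take a shortest path from $x$ to $y$, of length at most $r$. It has no three consecutive order edges. It has no two consecutive mate edges either, since these form a matching. Cutting after every mate edge therefore splits it into hops
$$x=x_0\to x_1\to\dots\to x_q$$
and a possibly empty tail of order edges. The lengths of the hops satisfy $\ell_1\in\{1,2,3\}$ and $\ell_2,\dots,\ell_q\in\{2,3\}$. We have $P(y)=P(x_q)$.

If $q=0$, we are done because $\mathrm{dist}(c,L(x))\le1$. Otherwise it suffices to show that $f(x_q)\le r$. The first hop gives the following upper bounds on $f(x_1)$.

| | $\ell_1=1$ | $\ell_1=2$ | $\ell_1=3$ |
|---|:-:|:-:|:-:|
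| $c\in L(x)$ | 1 | 3 | 3 |
| $c\in L(\bar x)$ | 2 | 2 | 4 |

The first row follows from (2) and (i). The second follows from $f(x)\le1$, (ii) and (i). Thus $f(x_1)\le\ell_1+1$ in all cases. By the choice of $c$, we have $f(x_1)\le\ell_1$ when $\ell_1\equiv r\pmod3$.

Each later hop increases $f$ by at most $3$ if it has length $3$, by (i), and by at most $1$ if it has length $2$, by (ii). Hence
$$f(x_q)\le \ell_1+\dots+\ell_q+1\le r+1 .$$
To have $f(x_q)=r+1$, we would need $f(x_1)=\ell_1+1$, all later hops of length $3$, and $\ell_1+\dots+\ell_q=r$. The last two conditions give $\ell_1\equiv r\pmod 3$, which contradicts the first. So $f(x_q)\le r$. ∎

## 5. A merge sequence of the model

Let $0\le t\le N$. At stage $t$, call a node *old* if its time is less than $t$, and *new* otherwise. Let $\mathcal Q_t$ be the partition consisting of one singleton for each new node, together with the nonempty classes
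$$O_t(P)=\{x\text{ old}:L(x)\subseteq P\},\qquad P\in\mathcal P_{i(t)}.$$
Let $F_t$ be the set of ordered pairs of distinct old nodes that are comparable or mates. Writing $M$ for the set of all nodes, put
$$\Sigma'=\big((\mathcal Q_0,F_0),\dots,(\mathcal Q_N,F_N),(\{M\},MM)\big).$$

**$\Sigma'$ is a merge sequence of $\mathbf M$.** The partition $\mathcal Q_0$ consists of singletons, the partitions get coarser, and the sets of resolved pairs increase. It remains to check the types of the unresolved pairs at stage $t$.

- Between two old classes, or within one, all unresolved pairs have the empty type.
- From one new singleton to another there is only one pair.
- Let $y$ be new and let $x$ range over $O_t(P)$. Since $\tau(x)<t\le\tau(y)$, the nodes are not mates and $x\not\preceq y$. Moreover, $L(y)$ is a union of parts of $\mathcal P_{i(t)}$, so $y\preceq x$ holds exactly when $P\subseteq L(y)$. Thus the types of $(x,y)$ and $(y,x)$ do not depend on $x$.

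**The width of $\Sigma'$.** Fix $r\ge1$ and let $k=\mathrm{width}_r(\Sigma)\ge1$. The first step of $\Sigma'$ has width $1$, because $F_1=\emptyset$. The last step has width $2$, because $\mathcal Q_N$ has only two parts: the root and the rest.

For $1\le t<N$, we count the parts of $\mathcal Q_t$ met by a ball of radius $r$ in $(M,F_{t+1})$. This graph is $H_t$ together with isolated nodes, so we may assume that the ball lies in $H_t$.

By the Lemma, as $y$ ranges over this ball, all the parts $P(y)$ meet a single ball of radius $r$ in $\Gamma_{i(t)+1}$. There are therefore at most $k$ such parts. A node $y$ with $P(y)=P$ either belongs to $O_t(P)$ or equals $(P,t)$. So the ball meets at most $k$ old classes and at most $k$ new singletons.

These singletons are nodes of time $t$, and there are at most two such nodes. The ball thus meets at most $k+\min\{k,2\}$ parts of $\mathcal Q_t$. This proves Theorem B, and hence Theorem A. ∎

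## 6. Remarks

These remarks are not needed for the proof.

**The choice of centre matters.** Let $\Gamma$ be the path $w_1v_1bv_2w_2$, with parts $\{v_1,v_2\}$, $\{b\}$, $\{w_1\}$ and $\{w_2\}$. For $j=1,2$, let $y_j$ be a node with set $\{v_j\}$ whose mate has set $\{w_j\}$. Let $x$ be a later node with set $\{v_1,v_2\}$ whose mate has set $\{b\}$.

For $r=2$, the node $x$ reaches both $\bar y_1$ and $\bar y_2$, so the only valid centre is $b\in L(\bar x)$. For $r=3$, the node $y_1$ reaches $\bar y_2$, so the centre $w_1\in L(\bar y_1)$ fails. Thus neither choice in the Lemma works for all radii.

The last step of the proof of [1, Lemma 6.4] maps the ball around a node into the ball of the same radius around an arbitrary descendant leaf. The case $r=2$ shows that this inclusion can fail. Our proof does not use it.

**Size.** The model in [1] has one node per part at most, hence at most $2n-1$ nodes, where $n=|V|$. Ours can be larger, but it can be kept to at most $(4k_1+1)n$ nodes, where $k_1=\mathrm{width}_1(\Sigma)$.

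To achieve this, choose $d_{i+1}(P,Q)=d_i(P,Q)$ whenever $P,Q\in\mathcal P_i\cap\mathcal P_{i+1}$. Every event of level $i<m$ then involves a part in $\mathcal P_i\setminus\mathcal P_{i+1}$. By (1), such a part is involved in at most $k_1$ events of level $i$. At most $2n-2$ parts ever disappear, so $N-1\le(2n-2)k_1$. The model has at most $n+2(N-1)+1$ nodes, which gives the bound.
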